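# WEIGHTED UNIFORM DEVIATIONS OF KERNEL DENSITY ESTIMATORS WITHOUT SMOOTHNESS CONDITIONS

Claude

*Autonomous unpublished manuscript*

Let $f_n$ be a kernel density estimator in $d$ dimensions. We find necessary and sufficient conditions for the normalized deviation $\sup_t\Psi(t)|f_n(t)-Ef_n(t)|$ to be bounded, in probability and almost surely. The law of the data is any nonatomic law. If the bandwidth decreases polynomially, $\Psi$ is any nonnegative Borel function, and slower bandwidths are allowed under a doubling condition on $\Psi$. For continuous kernels, the a.s. lim sup is the convergence threshold of a series of one-point probabilities. For polynomially growing normings, this threshold is evaluated in closed form and an asymptotic representation in probability is obtained. In particular, the weighted law of the logarithm of Giné, Koltchinskii and Zinn extends to densities that are merely measurable.

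**1. Introduction.** Let $X,X_1,X_2,\dots$ be i.i.d. in $\mathbf R^d$ with law $P$. The estimator with kernel $K$ and bandwidth $h_n$ is

$$f_n(t)=\frac1{nh_n^d}\sum_{i=1}^nK\Big(\frac{X_i-t}{h_n}\Big).$$

Given a weight $\Psi$ and norming constants $b_n$, we study

$$M_n=\frac{nh_n^d}{b_n}\sup_t\Psi(t)|f_n(t)-Ef_n(t)|.$$

The classical norming is $\lambda_n=(2nh_n^d|\log h_n^d|)^{1/2}$. If $P$ has a density $f$, and $f$ and $\Psi$ are bounded and uniformly continuous, then with this norming $M_n\to\|K\|_2\|\Psi f^{1/2}\|_\infty$ a.s. This law of the logarithm goes back to Stute (1984), Deheuvels (2000), Einmahl and Mason (2000) and Giné and Guillou (2002).

Unbounded weights were treated by Giné, Koltchinskii and Zinn (2004), cited below as GKZ. Their Theorem 2.1 says that, for $b_n=\lambda_n$, the sequence $M_n$ is stochastically bounded if and only if

$$\limsup_n n\Pr\{\Psi(X)>\lambda_n\}<\infty.\tag{1.1}$$

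It also says that $M_n$ is then asymptotically the larger of the constant above and $\|K\|_\infty\max_{i\le n}\Psi(X_i)/\lambda_n$. Their Theorem 2.7 says that $M_n$ converges a.s. to the constant if

$$\sum_n\Pr\{\Psi(X)>\lambda_n\}<\infty,\tag{1.2}$$

and is a.s. unbounded otherwise. These theorems require that $f$ and $\Psi$ be continuous with controlled local ratios, that $\Psi f^\beta$ be bounded for some $\beta<1/2$, and that $h_n^d$ be regularly varying with exponent in $(-1,0)$. GKZ show by examples that (1.1) is not the right criterion without such smoothness.

Later work on this problem keeps smoothness hypotheses. Dony and Einmahl (2006) made the boundedness statements uniform in the bandwidth, and Giné, Koltchinskii and Sakhanenko (2004) obtained limit distributions. For general $P$ and no weight, Kim, Shin, Rinaldo and Wasserman (2019) found rates up to logarithmic factors.

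Our first question is what replaces (1.1) and (1.2) when no smoothness is assumed. Theorem 2.1 answers it by means of an explicit series over cubes whose side is the bandwidth. The norming need only be monotone and doubling, so the large normings of GKZ and bandwidths close to $n^{-1/d}$ are included.

Our second question concerns exact constants. Theorem 2.7 shows that, for continuous kernels, the union bound over cubes and dyadic blocks of time gives the exact a.s. lim sup. When $b_n$ grows polynomially, Theorems 3.1 and 3.2 give closed formulas, a.s. and in probability, without continuity of $K$. Theorem 4.1 specializes these to the setting of GKZ. There, all the conditions on $f$ are replaced by the necessary one $\Psi f^{1/2}\in L_\infty$, and slowly varying bandwidths are admitted.

Two cases are not completely settled. If the bandwidth decreases slowly and the weight is also irregular, we prove necessity only after multiplying the bandwidth by a constant; Example 4.5 shows that our criterion cannot do better. If the kernel is discontinuous and the norming grows slowly, we characterize boundedness but do not compute the lim sup.

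The role of the maximum term, and the separation of the region where the centering matters, come from GKZ. Thresholds of Gaussian series describe the lim sup in the Banach space LIL of Einmahl and Li (2008). The Gaussian and Poisson regimes in our series also appear in the work of Cohen and Kontorovich (2023) and Blanchard and Voráček (2024) on maxima of independent binomials.

*Assumptions and notation.* We write $|x|=\max_i|x_i|$. Throughout, $P$ has no atoms, $\Psi:\mathbf R^d\to[0,\infty)$ is Borel, and the following two conditions hold.

(K) $K\ge0$ is Borel, vanishes off $[-1/2,1/2]^d$, and $0<\kappa:=\sup K<\infty$. For some $A$ and $v$, the class $\{K((\cdot-t)/h):t\in\mathbf R^d,h>0\}$ has $L_2(R)$ covering numbers at most $(A/\varepsilon)^v$, $0<\varepsilon<1$, for all probability measures $R$.

(H) $h_n\downarrow0$, $b_n>0$ is nondecreasing, and $h_n/h_{2n}$ and $b_{2n}/b_n$ are bounded.

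The converse statements use one more condition.

(S) $K$ is bounded away from zero on some cube $\{|s|\le\rho\}$, $\rho>0$, and at least one of the following holds.

- (S1) $\limsup_n h_{jn}/h_n<1$ for some integer $j$.
- (S2) There are $c>0$ and a Borel set $B$ with $P(B)=1$ such that, for every $y>0$ and all large $n$, $\Psi(x)\ge c\min\{\Psi(t),yb_n\}$ whenever $x\in B$ and $|x-t|\le2h_n$.

Condition (S1) holds for all the bandwidths of GKZ, and it puts no restriction on $\Psi$.

Finitely many terms of a sequence or series are always disregarded. Thus "stochastically bounded" means $\lim_{x\to\infty}\limsup_n\Pr\{M_n>x\}=0$, and a series converges if one of its tails is finite. The letters $c$ and $C$ denote positive constants that may change from line to line, and $\mathcal F_m=\sigma(X_1,\dots,X_m)$. The suprema below are universally measurable. Set

$$g_{n,t}(x)=\frac{\Psi(t)}{b_n}K\Big(\frac{x-t}{h_n}\Big),\qquad m_n(t)=nEg_{n,t}(X),\qquad \xi_n(t)=\Big|\sum_{i\le n}g_{n,t}(X_i)-m_n(t)\Big|,$$

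so that $M_n=\sup_t\xi_n(t)$. The maximum term and the centering term are

$$J_n=\max_{i\le n}\sup_tg_{n,t}(X_i),\qquad \Gamma_n=\sup\{m_n(t):\Psi(t)>b_n\},$$

with $\sup\varnothing=0$.

Let $I_k=\{n:2^k\le n<2^{k+1}\}$, and let $\mathcal Q_k$ consist of the cubes $h_{2^k}(z+[0,1)^d)$, $z\in\mathbf Z^d$. For $Q\in\mathcal Q_k$, let $Q^*$ be the closed concentric cube with twice the side, and put

$$\mu_Q=2^kP(Q^*),\qquad u_Q=b_{2^k}\big/\sup_Q\Psi .$$

Roughly, $\mu_Q$ observations are expected near $Q$, and an excess of $u_Q$ of them produces a deviation of order one. Cubes with $\mu_Q=0$ or $u_Q=\infty$ contribute nothing and are discarded. The cubes $Q^*$ split into $3^d$ disjoint families, and $\max_QP(Q^*)\to0$ because $P$ has no atoms.

For $n\in I_k$ and $t\in Q$, the function $g_{n,t}$ vanishes off $Q^*$, and

$$g_{n,t}\le\frac\kappa{u_Q},\qquad m_n(t)\le\frac{2\kappa\mu_Q}{u_Q},\qquad nEg_{n,t}^2(X)\le\frac{2\kappa^2\mu_Q}{u_Q^2}.\tag{1.3}$$

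Moreover, $m_n(t)\le2\kappa\mu_Q$ if $\Psi(t)\le b_n$, while $u_Q<1$ if $\Psi(t)>b_n$. Call $Q$ *empty* if $Q^*$ contains no $X_i$ with $i<2^{k+1}$. This fails with probability at most $2\mu_Q$, and on an empty cube $\xi_n=m_n$. Finally, $Z_Q=\sup\{\xi_n(t):n\in I_k,t\in Q\}$.

**2. General normings.** For $\mu>0$ and $y\ge0$, define

$$\phi(\mu,y)=\Big(1+\frac{y\vee1}{\mu}\Big)^{-(y\vee1)},\qquad \Sigma_k(x)=\sum_{Q\in\mathcal Q_k}\phi(\mu_Q,xu_Q).$$

THEOREM 2.1. *Assume* (S).

(a) *The sequence $M_n$ is stochastically bounded if and only if*

$$\limsup_n\Gamma_n<\infty\quad\text{and}\quad\lim_{x\to\infty}\limsup_k\Sigma_k(x)=0.$$

(b) *We have $\limsup_nM_n<\infty$ a.s. if*

$$\limsup_n\Gamma_n<\infty\quad\text{and}\quad\sum_k\Sigma_k(x)<\infty\ \text{ for some }x,$$

*and $\limsup_nM_n=\infty$ a.s. otherwise.*

*In both parts the conditions are sufficient without* (S).

The function $\phi$ increases in $\mu$, is nonincreasing in $y$, and equals $\mu/(1+\mu)$ for $y\le1$. It satisfies

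$$\phi(\mu,y)\ge e^{-(y\vee1)^2/\mu},\qquad \phi(a\mu,ay)\le a\,\phi(\mu,y)\quad(a\ge1).\tag{2.1}$$

Consequently, if $\Sigma_k(x)<1/e$, then

$$\mu_Q\le(1\vee xu_Q)^2\ \text{ for all }Q\in\mathcal Q_k,\qquad\sum_{Q:\,xu_Q<1}\mu_Q\le2\Sigma_k(x).\tag{2.2}$$

The proof of the theorem rests on three lemmas.

LEMMA 2.2. *Let $Q\in\mathcal Q_k$, $\mu=\mu_Q$ and $0<\delta\le1$. Consider a Borel-parametrized class of functions*

$$g(i,x)=\mathbf 1\{i\le n\}\,\kappa^{-1}\big[aK((x-t)/h)-a'K((x-t')/h')\big],\qquad n<2^{k+1},\ a,a'\in[0,1],$$

*that vanish for $x\notin Q^*$ and satisfy $|g|\le\delta^2$. Let $Z=\sup_g|\sum_i(g(i,X_i)-Eg(i,X_i))|$ and $\tau^2=\sup_g\sum_i\operatorname{Var}g(i,X_i)$. Then, with $C$ depending only on $K$,*

$$\Pr\{Z>C\delta\sqrt\mu+y\}\le\exp\Big(-\frac{y^2}{2\tau^2+C\delta^2(\delta\sqrt\mu+y)}\Big),\qquad y>0,\tag{2.3}$$

$$\Pr\{Z>C\delta y\}\le C\phi(\mu,y),\qquad y\ge1.\tag{2.4}$$

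PROOF. The class of all functions of the displayed form has polynomial uniform covering numbers, since it is built from bounded classes with this property by products and differences. Let $N$ be the number of $i<2^{k+1}$ with $X_i\in Q^*$. Symmetrization and Dudley's entropy bound, applied given the sample, yield

$$EZ\le CE\sqrt N\int_0^{\delta^2}\sqrt{\log(C/\varepsilon)}\,d\varepsilon\le C\delta\sqrt\mu .$$

Theorem 1.1(c) of Klein and Rio (2005) concerns the supremum of a countable family of sums of independent centered functions bounded by $U$, with maximal variance $\tau^2$. It states that

$$\Pr\{Z\ge EZ+y\}\le\exp\big(-y^2/(2\tau^2+4UEZ+3Uy)\big).$$

With $U=2\delta^2$ this gives (2.3) for countable classes. For a general class, apply it to samples drawn from the empirical measure of $m$ independent copies of $X$, on whose finite support the class is separable. Then let $m\to\infty$. The law of the resample converges in total variation to that of the sample, and the means and variances converge uniformly over the class.

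For $y\le\sqrt\mu$, (2.4) is trivial by (2.1). For $\sqrt\mu<y\le\mu$, use (2.3) with $C'\delta y$ in place of $y$. Since $\tau^2\le2\delta^4\mu$, the resulting bound is at most $e^{-y^2/\mu}\le\phi(\mu,y)$ if $C'$ is large. For $y>\mu$, use $Z\le\delta^2(N+2\mu)$ and $\Pr\{N\ge j\}\le(2e\mu/j)^j$. These give

$$\Pr\{Z>(4e+2)\delta^2y\}\le(\mu/2y)^y\le\phi(\mu,y).\qquad\square$$

If $u_Q>0$, the lemma applies with $\delta=1$ to $Z=u_QZ_Q/\kappa$. Hence

$$\Pr\{Z_Q>Cy/u_Q\}\le C\phi(\mu_Q,y),\qquad y\ge1.\tag{2.5}$$

The next lemma is an instance of negative association [Joag-Dev and Proschan (1983)].

LEMMA 2.3. *Let $g_j\ge0$ be bounded Borel functions that split into $D$ families, with $g_jg_l=0$ for distinct members of a family. Let $T_j=c_j+\sum_{i\le n_j}g_j(X_i)$, with arbitrary $c_j$ and $n_j$. Then*

$$\Pr\Big\{\sup_j|T_j|>x\Big\}\ge1-\exp\Big(-\frac1{2D}\sum_j\Pr\{|T_j|>x\}\Big).$$

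PROOF. It suffices to treat one finite family. Let $\psi_j$ be bounded positive functions, all nonincreasing or all nondecreasing. The numbers $\delta_j=E\psi_j(g_j(X))/\psi_j(0)-1\ge-1$ have a common sign. Therefore

$$E\prod_j\psi_j(g_j(X))=\Big(1+\sum_j\delta_j\Big)\prod_j\psi_j(0)\le\prod_j(1+\delta_j)\psi_j(0)=\prod_jE\psi_j(g_j(X)).$$

Integrating out one observation at a time preserves monotonicity and gives $E\prod\psi_j(T_j)\le\prod E\psi_j(T_j)$. Approximating indicators, we get $\Pr\{T_j\le x\ \forall j\}\le\prod\Pr\{T_j\le x\}$, and likewise for the events $T_j\ge-x$. One of the two tails carries at least half of the sum. $\square$

LEMMA 2.4. *Let $X$ have any law, and let $g\ge0$ satisfy $\Pr\{g(X)>0\}\le1/2$ and $\Pr\{g(X)\ge a\}\ge p$, where $a,p>0$. Let $T=c_0+\sum_{i\le m}g(X_i)$ with $c_0\in\mathbf R$. Then, with an absolute constant $C$,*

$$\phi(mp,Cx/a)\le C\Pr\{|T|>x\}+Cpe^{-m/C},\qquad x>0.$$

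PROOF. If $T'$ is an independent copy of $T$, then $T-T'$ has the law of $\sum\varepsilon_iD_i$. Here the $\varepsilon_i$ are independent random signs, and $D_i=|g(X_i)-g(X_i')|$ satisfies $\Pr\{D_i\ge a\}\ge p$. So we may take i.i.d. Bernoulli$(p)$ variables $\eta_i$ with $a\eta_i\le D_i$. Put $R_m=\sum_{i\le m}\varepsilon_i\eta_i$ and $y=2x/a$.

The contraction principle [Ledoux and Talagrand (1991), Theorem 4.4] gives $\Pr\{|R_m|>y\}\le4\Pr\{|T|>x\}$. If $\Pi$ is an independent Poisson variable with mean $m/2$, Lévy's inequality then gives

$$\Pr\{|R_\Pi|>y\}\le8\Pr\{|T|>x\}+pE[\Pi;\Pi>m].$$

The last term is at most $Cpe^{-m/C}$. Now $R_\Pi=N_1-N_2$, where the $N_i$ are independent Poisson with mean $\nu/2$ and $\nu=mp/2$. By (2.1), it remains to show that $\Pr\{|R_\Pi|>y\}\ge c\,\phi(\nu,Cy)$.

If $y<1$, the probability is at least $\Pr\{N_1+N_2\text{ odd}\}=(1-e^{-2\nu})/2\ge\phi(\nu,1)/2$.

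If $y\ge1\vee\nu$, put $j=\lfloor y\rfloor+1\le2y$. Then

$$\Pr\{N_1=j,N_2=0\}\ge(\nu/2ej)^j\ge(\nu/11y)^{11y}\ge\phi(\nu,11y).$$

If $1\le y<\nu$, write $R_\Pi$ as a sum of $r=\lceil y^2/\nu\rceil$ i.i.d. variables of the same type, each with variance $\nu/r\ge1/2$. Each exceeds its standard deviation with probability at least an absolute $c_1>0$: this follows from the central limit theorem for large variances and is clear for bounded ones. Since $\sqrt{r\nu}\ge y$, the probability is at least $c_1^{1+y^2/\nu}$. On the other hand, $\phi(\nu,Cy)\le2^{-Cy^2/\nu}$ for $C\ge1$. $\square$

PROOF OF THEOREM 2.1. *Sufficiency.* Let $x\ge1$ and suppose $\Sigma_k(x)<1/e$. Let $\Omega_k$ be the event that all cubes with $xu_Q<1$ are empty. By (2.2), $\Pr(\Omega_k^c)\le4\Sigma_k(x)$, and on $\Omega_k$ we have $\xi_n\le\Gamma_n\vee2\kappa$ on these cubes. For the other cubes use (2.5) with $y=xu_Q$. We obtain

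$$\Pr\{M_n>Cx\vee\Gamma_n\text{ for some }n\in I_k\}\le C\Sigma_k(x).$$

This gives sufficiency in (a) and, by Borel–Cantelli, in (b).

*Necessity of the conditions on $\Sigma_k$.* We claim that there are $c>0$ and an integer $l\ge0$ with the following property. For every $y\ge1$, all large $k$ and each $Q\in\mathcal Q_k$, some $t_Q\in Q^*$ satisfies

$$n\Pr\Big\{g_{n,t_Q}(X)\ge\frac c{u_Q\vee y^{-1}}\Big\}\ge c\mu_Q,\qquad\text{where }n=2^{k-l}.\tag{2.6}$$

Under (S1), take $l$ such that $\rho h_{2^{k-l}}\ge2h_{2^k}$ for large $k$. Choose $t_Q\in Q$ with $\Psi(t_Q)\ge\frac12\min(\sup_Q\Psi,yb_{2^k})$. Then $K((\cdot-t_Q)/h_n)\ge c$ on all of $Q^*$, and (2.6) follows. Under (S2), take $l=0$ and cut $Q^*$ into a bounded number of cubes of side at most $\rho h_n$. Any point $t_Q\in B$ of a subcube of largest mass satisfies (2.6).

Fix $x\ge1$. Apply Lemma 2.4, given $\mathcal F_{n/2}$, to $g_{n,t_Q}$ and the last $n/2$ observations, with $p=c\mu_Q/n$. By (2.1), its left side is at least $c\,\phi(\mu_Q,C_1x(u_Q\vee y^{-1}))$, with $C_1\ge1$ independent of $x$ and $y$. For $y=C_1x$ this equals $c\,\phi(\mu_Q,C_1xu_Q)$. Summing over $Q$, for large $k$,

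$$\sum_{Q\in\mathcal Q_k}\Pr\{\xi_n(t_Q)>x\mid\mathcal F_{n/2}\}\ge c\Sigma_k(C_1x)-Ce^{-2^k/C}.\tag{2.7}$$

By (H), $h_n\le Ch_{2^k}$, so the functions $g_{n,t_Q}$ split into boundedly many families with disjoint supports. Lemma 2.3 now gives

$$\Pr\{M_n>x\mid\mathcal F_{n/2}\}\ge1-\exp\big(-c\Sigma_k(C_1x)+Ce^{-2^k/C}\big).\tag{2.8}$$

Taking expectations proves the necessity of the condition on $\Sigma_k$ in (a). If the series in (b) diverges for every $x$, then (2.8) and the conditional Borel–Cantelli lemma give $\limsup M_n=\infty$ a.s.

*Necessity of the condition on $\Gamma_n$.* Suppose again that $x\ge1$ and $\Sigma_k(x)<1/e$. If $\Psi(t)>b_n$ and $t$ lies in a cube with $xu_Q\ge1$, then $m_n(t)\le2\kappa x^2$ by (1.3) and (2.2). Hence $\Gamma_n\le M_n\vee2\kappa x^2$ on $\Omega_k$, for all $n\in I_k$. In (a) we can make $\Pr(\Omega_k)\ge1/2$ for large $k$, and in (b) the events $\Omega_k$ eventually occur a.s. This completes the proof. $\square$

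REMARK 2.5. Suppose that $K$ is bounded away from zero on $\{|s|\le\rho\}$, but that neither (S1) nor (S2) holds. The argument used under (S1), with $l=0$, shows that the conditions on $\Sigma_k$ are still necessary for the estimator with bandwidth $2h_n/\rho$.

We turn to the value of the lim sup. For $Q\in\mathcal Q_k$ put

$$\pi_Q(x)=\sup\{\Pr\{\xi_n(t)>x\}:n\in I_k,\ t\in Q\}.$$

The supremum is outside the probability, so only sums of real i.i.d. variables are involved.

LEMMA 2.6. *Let $\mathcal L_k\subset\mathcal Q_k$ satisfy $\sup_{Q\in\mathcal L_k}\mu_Q/u_Q^2\to0$. If $\sum_k\sum_{Q\in\mathcal L_k}\pi_Q(x)=\infty$, then $\limsup_nM_n\ge x$ a.s.*

PROOF. For $Q\in\mathcal L_k$, $n\in I_k$ and $t\in Q$, let $U_m=\sum_{i\le m}(g_{n,t}(X_i)-Eg_{n,t}(X))$. By (1.3), $\operatorname{Var}U_m\to0$ uniformly for $m\le2^{k+2}$. So for each $\varepsilon>0$ and all large $k$, the inequalities of Ottaviani and Chebyshev give

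$$\Pr\Big\{\max_{i\le m}|U_i|>y+\varepsilon\Big\}\le2\Pr\{|U_m|>y\},\qquad m\le2^{k+2},\ y>0.\tag{2.9}$$

For each $Q$ choose $(n,t)$ with $\Pr\{|U_n|>x\}\ge\pi_Q(x)/2$. Fix $0<\varepsilon<x/4$ and $j=2^l\ge x/\varepsilon$, and put $q=\lceil n/j\rceil$ and $m=2^{k-l-1}$. For large $k$ we have $(j-1)q\le n-m$.

Divide $U_{jq}$ into $j$ blocks of length $q$. The $j$ sums obtained by omitting one block add up to $(j-1)U_{jq}$, and each has the law of $U_{(j-1)q}$. Using (2.9) before and after this observation,

$$\Pr\{|U_n|>x\}\le2\Pr\{|U_{jq}|>x-\varepsilon\}\le2j\Pr\{|U_{(j-1)q}|>x-2\varepsilon\}\le4j\Pr\{|U_{n-m}|>x-3\varepsilon\}.$$

Let $E_Q=\{|U_m|\le\varepsilon\}$, so that $\Pr(E_Q)\to1$ uniformly. On $E_Q$,

$$\Pr\{|U_n|>x-4\varepsilon\mid\mathcal F_m\}\ge\pi_Q(x)/8j.$$

By Lemma 2.3,

$$\Pr\Big\{\max_{n\in I_k}M_n>x-4\varepsilon\,\Big|\,\mathcal F_m\Big\}\ge1-e^{-cY_k},\qquad Y_k=\sum_{Q\in\mathcal L_k}\mathbf 1_{E_Q}\pi_Q(x).$$

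Restrict $k$ to a residue class modulo $l+2$ along which the given series diverges. Then $\sum Y_k=\infty$ a.s. Indeed, if a tail of this series were bounded on an event $D$ of positive probability, then $\sum\pi_Q(x)\Pr(D\cap E_Q)$ would converge, although $\Pr(D\cap E_Q)\ge\Pr(D)/2$ for large $k$.

The event for $k$ is $\mathcal F_{2^{k+1}}$-measurable, and $\mathcal F_{2^{k+1}}$ is the conditioning field for $k+l+2$. The conditional Borel–Cantelli lemma therefore gives $\limsup M_n\ge x-4\varepsilon$ a.s. $\square$

THEOREM 2.7. *Assume* (S), *and let $K$ be continuous. Then*

$$\limsup_nM_n=\inf\Big\{x>0:\sum_k\sum_{Q\in\mathcal Q_k}\pi_Q(x)<\infty\Big\}\quad a.s.,$$

*where $\inf\varnothing=\infty$. Condition* (S) *is not needed if $\sum_k\Sigma_k(x)<\infty$ for some $x$.*

PROOF. Suppose that $\sum_k\Sigma_k(x)=\infty$ for all $x$. The left side is infinite by Theorem 2.1. So is the right side, by taking expectations in (2.7), since each cube of $\mathcal Q_{k-l}$ contains boundedly many of the points $t_Q$.

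Suppose now that $\sum_k\Sigma_k(x_0)<\infty$ with $x_0\ge1$. Call $Q$ heavy if $x_0u_Q<1$, and light otherwise. By (2.2), the numbers $\mu_Q$ are summable over all heavy cubes of all levels, so a.s. these cubes are eventually empty. Let $\gamma^*$ be the lim sup of the supremum of $m_n$ over the heavy cubes. Then the lim sup of $\xi_n$ over them is $\gamma^*$. For $x>\gamma^*$ they eventually satisfy $\pi_Q(x)\le2\mu_Q$. For $x<\gamma^*$, infinitely many of them satisfy $\pi_Q(x)\ge1-2\mu_Q$. So their part of the series has threshold $\gamma^*$ too.

On light cubes $\mu_Q/u_Q^2\to0$ uniformly, by (2.1). Thus Lemma 2.6 gives the lower bound for $\limsup M_n$.

For the upper bound, let $\sum\pi_Q(x)$ converge over the light cubes, and fix $0<\delta<1$. By (H) and the uniform continuity of $K$, we can cut $I_k\times Q$ into at most $C(\delta)$ pieces $I\times Q'$, with $I$ an interval and $Q'$ a subcube, such that on each piece:

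- $b_n$ varies by a factor of at most $1+\delta$;
- the functions $K((\cdot-t)/h_n)$ differ uniformly by at most $\kappa\delta^2$.

Let $n'=\max I$, and choose $t'\in Q'$ with $(1+\delta)\Psi(t')\ge\sup_{Q'}\Psi$. Form $U_m$ from $g_{n',t'}$. Then

$$\sup_{I\times Q'}\xi_n(t)\le(1+\delta)^2\max_{m\le n'}|U_m|+\kappa Z/u_Q,$$

where $Z$ is the supremum in Lemma 2.2 for the differences of the kernels at $(n,t)$ and $(n',t')$. By (2.9), and by (2.4) with $y=x_0u_Q$,

$$\Pr\{Z_Q>(1+\delta)^2(x+\delta)+C\delta x_0\}\le C'(\delta)\big(\pi_Q(x)+\phi(\mu_Q,x_0u_Q)\big).$$

Here $C$ does not depend on $\delta$. Apply Borel–Cantelli and let $\delta\to0$. $\square$

**3. Polynomial normings.** In this section we assume

(B) $\liminf_nb_{jn}/b_n>1$ for some integer $j$.

This holds for every regularly varying norming with positive exponent. Under (B), only single observations, centerings and Gaussian fluctuations will be seen to matter.

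Let $\Psi_n^*(x)=\sup\{\Psi(t):|t-x|<2h_n\}$. The analogues of (1.1) and (1.2) are

(J) $\lim_{y\to\infty}\limsup_nn\Pr\{\Psi_n^*(X)>yb_n\}=0$,

(J′) $\sum_n\Pr\{\Psi^*_n(X)>b_n\}<\infty$.

We also need a condition saying that no single cube fluctuates on the scale $b_n$:

(N) $\sup_{Q\in\mathcal Q_k}\mu_Q/(1\vee u_Q)^2\to0$ as $k\to\infty$.

For $n\in I_k$ and $Q\in\mathcal Q_k$ with $u_Q\ge1$, put

$$s_{n,Q}^2=\sup_{t\in Q}n\operatorname{Var}g_{n,t}(X),\qquad s_Q=\max_{n\in I_k}s_{n,Q}.$$

With the sums over $Q$ restricted to these cubes, define

$$\Lambda=\inf\Big\{x>0:\sum_k\sum_Qe^{-x^2/2s_Q^2}<\infty\Big\},\qquad\Lambda_n=\inf\Big\{x>0:\sum_Qe^{-x^2/2s_{n,Q}^2}\le1\Big\}.$$

THEOREM 3.1. *If* (J′) *and* (N) *hold, then*

$$\limsup_nM_n=\Lambda\vee\limsup_n\Gamma_n\quad a.s.$$

*If either condition fails and* (S) *holds, then $\limsup_nM_n=\infty$ a.s.*

THEOREM 3.2. *If* (J) *and* (N) *hold and $\limsup_n(\Lambda_n\vee\Gamma_n)<\infty$, then*

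$$M_n-(J_n\vee\Lambda_n\vee\Gamma_n)\to0\quad\text{in probability}.$$

*Conversely, assume* (S), *and let $M_n$ be stochastically bounded. Then* (J) *holds and $\limsup_n(\Lambda_n\vee\Gamma_n)<\infty$. If, in addition, $M_n-(J_n\vee c_n)\to0$ in probability for some constants $c_n$, then* (N) *holds.*

We begin with a counting estimate. Put $\theta_k(y)=2^k\Pr\{\Psi^*_{2^k}(X)>yb_{2^k}\}$ for $k\ge0$, and $\theta_k(y)=2^k$ for $k<0$. By monotonicity, (J) means that $\lim_y\limsup_k\theta_k(y)=0$, and (J′) means that $\sum_k\theta_k(1)<\infty$.

By (B) there is $\gamma>0$ with the following property: for each $u\ge1$, some integer $l$ with $1\le2^l\le Cu^\gamma$ satisfies $b_{2^k}\ge ub_{2^{k-l}}$ for all $k\ge l$. Since $\Psi_n^*$ decreases with $n$,

$$\theta_k(y/u)\le2^l\theta_{k-l}(y).\tag{3.1}$$

In particular, (J) implies $\sup_k\theta_k(1)<\infty$, and the convergence of $\sum_k\theta_k(y)$ does not depend on $y$. Also, $\sum_{Q:u_Q<u}\mu_Q\le3^d\theta_k(1/u)$. Hence (J) gives, uniformly in $k$ and $u\ge1$,

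$$\sum_{Q:\,u_Q<u}\mu_Q\le Cu^\gamma,\qquad\sum_{Q:\,u_Q\ge u}\mu_Qu_Q^{-\gamma-1}\le\frac Cu.\tag{3.2}$$

The second bound follows from the first by dyadic decomposition. Under (J′), both bounds hold with an additional summation over $k$.

In the other direction, assume (S) and let $l$ be as in (2.6). For $x\ge1$ and large $k$,

$$\theta_k(Cx)\le2^l\sum_{Q\in\mathcal Q_{k-l}:\,xu_Q<1}\mu_Q.\tag{3.3}$$

To see this, let $|z-t|<2h_{2^k}$ and $\Psi(t)>Cxb_{2^k}$. Under (S1), the cube $Q\in\mathcal Q_{k-l}$ containing $t$ has $xu_Q<1$, and $z\in Q^*$ because $\rho\le1/2$. Under (S2), for $z\in B$, the cube containing $z$ has $xu_Q<1$.

We shall use Kolmogorov's lower exponential bound [Ledoux and Talagrand (1991), Lemma 8.1]. For each $\eta>0$ there is $\eta'>0$ such that a sum $T$ of independent centered variables bounded by $a$, with $\operatorname{Var}T=s^2$, satisfies

$$\Pr\{T>x\}\ge e^{-(1+\eta)x^2/2s^2}\qquad\text{if }s\le\eta'x\text{ and }ax\le\eta's^2.\tag{3.4}$$

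LEMMA 3.3. *Assume* (N), *and fix $0<\varepsilon<x_1$. There is $C$ such that the following holds for all large $k$, all $Q\in\mathcal Q_k$ with $u_Q\ge1$, all nonempty $I\subset I_k$ and all $x\in[\varepsilon,x_1]$. With $s=\max_{n\in I}s_{n,Q}$ and $r_Q=C\mu_Qu_Q^{-\gamma-1}$,*

$$\Pr\Big\{\sup_{I\times Q}\xi_n(t)>x+\varepsilon\Big\}\le e^{-x^2/2s^2}+r_Q,\tag{3.5}$$

$$e^{-(x+\varepsilon)^2/2s^2}\le\sup_{I\times Q}\Pr\{\xi_n(t)>x\}+r_Q.\tag{3.6}$$

PROOF. Write $\mu=\mu_Q$ and $u=u_Q$. By (1.3) and (N), $s^2\le2\kappa^2\mu/u^2\to0$ uniformly.

First let $\mu\le1$. Then $e^{-\varepsilon^2/2s^2}\le Cs^{2\gamma+2}\le r_Q$, which gives (3.6). For (3.5), set $y=\varepsilon u/C$, with $C$ from (2.5). If $y\ge1$, then $\Pr\{Z_Q>\varepsilon\}\le C\mu y^{-y}\le r_Q$. If $y<1$, then $u$ is bounded, so $m_n\le\varepsilon$ on $Q$ for large $k$. Thus $\Pr\{Z_Q>\varepsilon\}\le2\mu\le r_Q$.

Now let $\mu>1$. By (N), $u\to\infty$ and $\sqrt\mu/u\to0$ uniformly. So (2.3) bounds the left side of (3.5) by

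$$\exp\Big(-\frac{(x+\varepsilon/2)^2}{2s^2+C/u}\Big).$$

If $s^2<u^{-1/2}$, this bound and the left side of (3.6) are at most $e^{-c\sqrt u}\le r_Q$. If $s^2\ge u^{-1/2}$, then $1/u=o(s^2)$ uniformly, which gives (3.5). In this case (3.4) applies, with $a=\kappa/u$, at a pair $(n,t)$ where the variance is close to $s^2$. It gives (3.6). $\square$

PROOF OF THEOREM 3.1. Under (J′) and (3.2), the cubes with $u_Q<1$ are a.s. eventually empty, and their $\mu_Q$ tend to zero uniformly. So the supremum of $\xi_n$ over them is $\Gamma_n+o(1)$.

For the other cubes, $\sum_k\sum_Qr_Q<\infty$ by (3.2). By (3.5) with $I=I_k$ and Borel–Cantelli, their contribution to the lim sup is at most $\Lambda$. If $0<x<\Lambda$, then (3.6) with a small $\varepsilon$ shows that $\sum\pi_Q(x)$ diverges over these cubes. Lemma 2.6 then gives $\limsup M_n\ge x$.

Finally, assume (S), and suppose that $\limsup M_n<\infty$ with positive probability. By Theorem 2.1, $\sum_k\Sigma_k(x)<\infty$ for some $x\ge1$. This implies (N) by (2.1), and (J′) by (2.2), (3.3) and (3.1). $\square$

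PROOF OF THEOREM 3.2. Fix $0<\varepsilon<1$, and use Lemma 3.3 with $I=\{n\}$ and $x_1=\limsup\Lambda_n+2$. By (3.2), choose $u\ge1\vee\kappa/\varepsilon$ such that $\sum_{u_Q\ge u}r_Q\le\varepsilon$ for all $k$.

Let $G_n(x)$ be the sum in the definition of $\Lambda_n$, and let $\bar s_n=\sup_Qs_{n,Q}\to0$. For $x'>x>0$,

$$G_n(x')\le G_n(x)e^{-(x'-x)^2/2\bar s_n^2}.$$

Hence $G_n(\Lambda_n+\varepsilon)\to0$, and $G_n(\Lambda_n-2\varepsilon)\to\infty$ along those $n$ with $\Lambda_n\ge4\varepsilon$. By (3.5), outside an event of probability $\varepsilon+o(1)$, we have $\xi_n\le\Lambda_n+2\varepsilon$ on all cubes with $u_Q\ge u$. By (3.6), (3.2) and Lemma 2.3, $\Pr\{M_n\ge\Lambda_n-4\varepsilon\}\to1$.

Consider the cubes with $u_Q<u$. Their $\mu_Q$ have bounded sum by (3.2), and tend to zero uniformly by (N). So the probability that some such $Q^*$ contains two of $X_1,\dots,X_n$ is at most $2\sum\mu_Q^2\to0$. By (J), choose $y$ such that, outside an event of probability $\varepsilon$, all cubes with $u_Q<1/y$ are empty.

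Off these events, each $Q^*$ with $u_Q<u$ contains either no observation or exactly one. In the second case $m_n\le2\kappa y\mu_Q=o(1)$ on $Q$. So, uniformly on these cubes,

$$\xi_n(t)=\max_{i\le n}g_{n,t}(X_i)\vee m_n(t)+o(1).$$

The supremum of $m_n$ over them is $\Gamma_n+o(1)$. The other cubes contribute at most $\kappa/u\le\varepsilon$ to $J_n$. Since $\varepsilon$ is arbitrary, the first assertion follows.

For the converse, Theorem 2.1 bounds $\Gamma_n$ and, together with (2.2) and (3.3), gives (J). It also bounds $\Lambda_n$, because $G_n(2\kappa x)\le\Sigma_k(x)$ for $x\ge1$, by (1.3) and (2.1).

Suppose that $M_n-(J_n\vee c_n)\to0$ in probability, so that $c_n\le y_0$ for large $n$, and that (N) fails. Then for some $\eta>0$ and infinitely many $k$ there is $Q\in\mathcal Q_k$ with $\mu_Q\ge\eta(1\vee u_Q)^2$. Take $n$, $t_Q$ and $c$ from (2.6) with $y=1$. By (J), choose $y_1$ such that $V=\{\Psi_n^*>y_1b_n\}$ has $nP(V)\le c\eta/2$ for large $n$.

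With probability bounded away from zero, none of $X_1,\dots,X_n$ lies in $V$. Given this, $J_n\le\kappa y_1$, the observations are i.i.d., and (2.6) holds for their conditional law with $c\mu_Q/2$ on the right. By Lemma 2.4 and (2.1), for each $x\ge1$ the conditional probability of $\xi_n(t_Q)>x$ is at least $ce^{-Cx^2/\eta}-o(1)$. Taking $x=(y_0\vee\kappa y_1)+1$ gives a contradiction. $\square$

**4. The classical norming case.** Now let $P$ have a density $f$, and let $b_n=\lambda_n$. Write $v_n=h_n^d$ and $L_n=\log(1/v_n)$. We assume that $v_1<1/e$, $v_n\downarrow0$, $nv_n$ is nondecreasing, $L_n/\log\log n\to\infty$, and $\lambda_n$ satisfies (B). Then (H) holds, and $L_n/\lambda_n\to0$. Condition (B) holds, for instance, if $v_n$ is regularly varying with exponent in $(-1,0]$.

The weight is assumed to be positive on a Borel set $B$ with $P(B)=1$, to vanish elsewhere, and to satisfy the following.

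(W1) For each $r>0$, $\Psi(x)/\Psi(t)\to1$ uniformly over $x,t\in B$ with $|x-t|\le2h_n$ and $\Psi(t)\le n^r$.

(W2) For some $\vartheta\in(1/2,1]$ and $c,h_0>0$, we have $\Psi(x)\ge c\Psi(t)^\vartheta$ whenever $x,t\in B$, $|x-t|\le h_0$ and $\Psi(t)\ge1$.

For the bandwidths of GKZ, these follow from their conditions (W.c) and (W.b). Nothing further is assumed about $f$. Put

$$\sigma=\|K\|_2\operatorname*{ess\,sup}\Psi f^{1/2}\in[0,\infty].$$

THEOREM 4.1. *In this setting, let $K$ be bounded away from zero near the origin.*

(a) *The sequence $M_n$ is stochastically bounded if and only if $\sigma<\infty$ and* (1.1) *holds. In that case $M_n-(J_n\vee\sigma)\to0$ in probability.*

(b) *If $\sigma<\infty$ and* (1.2) *holds, then $M_n\to\sigma$ a.s. Otherwise $\limsup_nM_n=\infty$ a.s.*

PROOF. We first show that $\liminf M_n\ge\sigma$ a.s., whether or not $\sigma$ is finite. Let $0<x<x_1<\sigma$. At Lebesgue points of $f$,

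$$v_n^{-1}\operatorname{Var}K((X-t)/h_n)\to\|K\|_2^2f(t).$$

By Egorov's theorem, there is a set $D$ of positive measure on which $\Psi$ is bounded and, for all large $n$,

$$x_1^2/2L_n\le n\operatorname{Var}g_{n,t}(X)\le C/L_n.$$

Since $L_n/\lambda_n\to0$, (3.4) gives $\Pr\{\xi_n(t)>x\}\ge v_n^{1-\delta}$ on $D$, for some $\delta>0$. The set $D$ meets at least $c/v_n$ cubes of a grid of mesh $h_n$. By Lemma 2.3, $\Pr\{M_n\le x\}\le\exp(-cv_n^{-\delta})$. This is summable because $L_n/\log\log n\to\infty$.

Next, fix $r\ge2$ with $r(2\vartheta-1)>1$, and note that $\lambda_n\le\sqrt n$. Using (W1) when $\Psi(t)\le n^r$ and (W2) otherwise, we see that (S2) holds with $c=1/2$. In particular, for fixed $y$ and large $n$, $\Psi_n^*(X)>3y\lambda_n$ implies $\Psi(X)>y\lambda_n$ a.s.

Since $\Psi\le\Psi_n^*$, it follows from (3.1) that (J′) is equivalent to (1.2), and that (J) implies (1.1). Conversely, (1.1) implies (J). Indeed, if $\lambda_{2n}\le A\lambda_n$ for all $n$, then (1.1) gives $n\Pr\{\Psi(X)>A^i\lambda_n\}\le C2^{-i}$. All the necessity statements now follow from the first paragraph and from Theorems 3.1 and 3.2.

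Assume from now on that $\sigma<\infty$ and that (1.1) holds; note that (1.2) implies (1.1). Let $n=2^k$, $Q\in\mathcal Q_k$ and $w=\sup_Q\Psi$. We have $f\le C\Psi^{-2}$ a.e. on $B$.

- If $w\le n^r$, then $\Psi\ge w/2$ on $Q^*\cap B$. Hence $\mu_Q\le Cnv_n/w^2\le Cu_Q^2/L_n$.
- If $w>n^r$, then (W2) shows that $w<\infty$ and that $\mu_Q\le\mu_Q/u_Q\le Cnw^{1-2\vartheta}\to0$.

These bounds give (N) and, by (1.3), $\Gamma_n\to0$.

By (1.1),

$$E\Psi^2(X)\le C+C\sum_k2^{-k}\lambda_{2^k}^2=C+2C\sum_kv_{2^k}L_{2^k}<\infty.$$

For the cubes with $u_Q\ge1$, (W1) and (1.3) yield

$$\sup_Qs_Q^2\le\frac{(1+o(1))\sigma^2}{2L_n},\qquad\sum_Qs_Q^2\le\frac{CnE\Psi^2(X)}{\lambda_n^2}\le\frac C{v_nL_n}.$$

The function $s^{-2}e^{-x^2/2s^2}$ is increasing for small $s$. Therefore

$$\sum_Qe^{-x^2/2s_Q^2}\le Cv_n^{x^2/\sigma^2-1+o(1)}.$$

For $x>\sigma$ this is summable over $k$. Thus $\Lambda\le\sigma$ and $\limsup\Lambda_n\le\sigma$. Theorems 3.1 and 3.2, together with $\liminf M_n\ge\sigma$, finish the proof. $\square$

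REMARK 4.2. If $K(0)=\kappa$ or $B=\mathbf R^d$, then (W1) and (J) give $J_n=\kappa\max_{i\le n}\Psi(X_i)/\lambda_n+o_P(1)$. So (a) contains the representation of GKZ. Positivity of $K$ near the origin was used only for the necessity of (1.1) and (1.2); the rest needs only $\|K\|_2>0$. For the additional kernels admitted by GKZ, that necessity is proved in their paper, under their hypotheses.

We end with three examples. In each, $d=1$, $b_n=\lambda_n$, and $K$ is bounded away from zero near the origin.

EXAMPLE 4.3. For irregular weights the constant $\Lambda$ is a new one. Let $P$ be uniform on $[0,1]$, and let $h_n=n^{-\alpha}$ with $0<\alpha<1$. Take a compact set $E\subset[1/4,3/4]$ of upper box dimension $D<1$, and let $\Psi=a>1$ on $E$ and $\Psi=1$ elsewhere.

Conditions (J′) and (N) hold, and eventually $\Gamma_n=0$. On cubes meeting $E$ we have $s_Q^2\sim a^2\|K\|_2^2/2L_n$. On the remaining $O(1/h_n)$ cubes we have $s_Q^2\le\|K\|_2^2/2L_{2^k}$, with asymptotic equality on a positive fraction of them. Theorem 3.1 gives

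$$\limsup_nM_n=\|K\|_2\max\big(1,a\sqrt D\big)\quad\text{a.s.}$$

If $a\sqrt D>1$, this lies strictly between the values given by the essential supremum and by the supremum of $\Psi f^{1/2}$. A similar dependence on dimension is known for Brownian fast times [Khoshnevisan, Peres and Xiao (2000)].

EXAMPLE 4.4. Theorem 4.1 fails for bandwidths with exponent $-1$, so the full series of Theorem 2.1 is needed there. Let $\Psi(t)=1+|t|$, let $f=c\Psi^{-2}$ on $\bigcup_{j\ge1}[j,j+e^{-j}]$ and $f=0$ elsewhere, and let $h_n=(\log n)^2/n$ for large $n$. Then $\lambda_n\asymp(\log n)^{3/2}$ and $\sigma<\infty$, and (W1), (W2) and (1.2) hold.

For large $k$, the interval with $j=\lfloor k/2\rfloor$ contains at least $e^{k/10}$ cubes of $\mathcal Q_k$, each with $\mu_Q\asymp1$ and $u_Q\asymp\sqrt k$. Hence, for every $x$,

$$\Sigma_k(x)\ge\exp\big(k/10-C_x\sqrt k\log k\big)\to\infty.$$

By (2.8), $M_{2^k}\to\infty$ in probability.

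EXAMPLE 4.5. The alternative "(S1) or (S2)" cannot be omitted from Theorem 2.1. Let $h_n\le1/4$ be slowly varying, with $h_n\downarrow0$ and $nh_n$ nondecreasing. Choose $n_j=2^{k_j}$ increasing so fast that $\sum1/n_j<1$ and $h_n<\frac32h_{n_j}$ for all $n\ge n_j/j^4$.

Take $Q_j\in\mathcal Q_{k_j}$ inside $[2j,2j+1]$, with left endpoint $t_j$, and let $A_j$ be its last quarter. Spread mass $1/n_j$ uniformly over $A_j$, and the remaining mass uniformly over $[-2,-1]$. Let $\Psi(t_j)=j\lambda_{n_j}$, and $\Psi=0$ elsewhere. Then $\mu_{Q_j}=1$ and $u_{Q_j}=1/j$, so $\limsup_k\Sigma_k(x)\ge1/2$ for every $x$.

However, $\xi_n(t_j)=0$ for $n\ge n_j/j^4$, since the kernel at $t_j$ no longer reaches $A_j$. By Borel–Cantelli, a.s. for all large $j$, no $X_i$ with $i<n_j/j^4$ lies in $A_j$. For such $j$ and for $n<n_j/j^4$, the monotonicity of $\lambda_n^2/n$ gives

$$\xi_n(t_j)=m_n(t_j)\le\kappa j\sqrt{n/n_j}\le\kappa/j.$$

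Therefore $M_n\to0$ a.s.
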